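\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbf{E}}
\numberwithin{equation}{section}

\title[A short proof of weak Hellinger]{A short proof of the weak Hellinger inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the weak Hellinger inequality for two Boolean functions of correlated inputs, which was conjectured by Anantharam, Bogdanov, Chakrabarti, Jayram, and Nair and established with computer assistance by Durcik, Fraccaroli, and Roos. Reverse hypercontractivity at exponent $\frac12$ and the equality case of the triangle inequality in the plane reduce the problem to a two-point inequality, which follows from Taylor's formula. No machine computation is needed.
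\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $X$ is a uniformly random point of $\{-1,1\}^n$, $\rho\in[-1,1]$, and $Y$ is the result of flipping each coordinate of $X$ independently with probability $\frac{1-\rho}{2}$.

Courtade and Kumar \cite{CK14} conjectured that no Boolean function $f(X)$ shares more mutual information with $Y$ than a dictator $f(X)=X_i$ does. Several proofs appeared in 2026, see \cite{CGJLMNW26,KS26,KT26,MB26}. Anantharam, Bogdanov, Chakrabarti, Jayram, and Nair \cite{ABCNJ17} strengthened the question to the Hellinger conjecture,
\begin{equation}\label{eq:hellinger}
\sqrt{1-(\E f(X))^2}-\E\sqrt{1-(\E[f(X)\mid Y])^2}\le 1-\sqrt{1-\rho^2}.
\end{equation}
They also posed a weak form, in which only one bit computed from $Y$ is observed. This was proved by Durcik, Fraccaroli, and Roos \cite[Theorem 1.1]{DFR26}, and the purpose of this note is to give a simple proof of their theorem.

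\begin{theorem}[Weak Hellinger]\label{thm:main}
For every $n\ge1$, every $\rho\in[-1,1]$, and every pair of functions $f,g:\{-1,1\}^n\to\{-1,1\}$,
\begin{equation}\label{eq:weak}
\sqrt{1-(\E f(X))^2}-\E\sqrt{1-(\E[f(X)\mid g(Y)])^2}\le 1-\sqrt{1-\rho^2}.
\end{equation}
\end{theorem}

The argument in \cite{DFR26} starts from an idea of \cite{ABCNJ17}: reverse hypercontractivity at exponent $0$ turns \eqref{eq:weak} into an inequality in three real variables. That inequality mixes logarithms with square roots, and its proof ends with a check of the signs of $52{,}335$ Bernstein coefficients. Theorem \ref{thm:main} also follows from \eqref{eq:hellinger}, for which a proof using induction on the dimension, a semigroup estimate, and exact arithmetic certificates has been announced in \cite{OAI26}. For antipodal $f$, Ky \cite{Ky26} has given a spectral proof of \eqref{eq:hellinger}. We know of no earlier proof of Theorem \ref{thm:main} for general $f$ that does without a computer. Its analogue for mutual information, which it implies by convexity (see \cite{ABCNJ17,DFR26}), is due to Pichler, Piantanida, and Matz \cite{PPM18}.

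We keep the idea of using reverse hypercontractivity, but apply it at exponent $\frac12$, where it becomes a statement about distances in the plane. Put $M=\E[f(X)\mid g(Y)]$ and consider the random point $Z=M+i\sqrt{1-M^2}$ of the unit circle. The theorem asks for a lower bound on the imaginary part of $\E Z$. Reverse hypercontractivity bounds $\E|c-Z|$ from below for every real $c$. Since $Z$ takes only two values, we can place $c$ on the line through them, and then $\E|c-Z|=|c-\E Z|$.

What remains is an inequality for the single bit $f(X)$, which we prove in \S\ref{sec:twopoint}. The reduction is carried out in \S\ref{sec:reduction}. The only result quoted is Borell's classical reverse hypercontractive inequality, on which the reduction in \cite{ABCNJ17,DFR26} also rests. Its standard proof is recalled in Remark \ref{rem:borell} for the case we use.

\section{A two-point inequality}\label{sec:twopoint}

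Write $h(x)=\sqrt{1-x^2}$ for $|x|\le1$, and $\|W\|_p=(\E|W|^p)^{1/p}$ for $p>0$. In this section $V$ is a random variable with values in $\{-1,1\}$, and
\[
m=\E V,\qquad \sigma=h(m).
\]

\begin{proposition}[Two-point inequality]\label{prop:twopoint}
Let $r\in[0,1]$ and $p=1+r^2$, and suppose that $\kappa=\sigma+r-1$ is positive. Then for all real $c$ with $|c|\ge1$,
\begin{equation}\label{eq:twopoint}
\|c-V\|_p^2\ge (c-m)^2+\kappa^2.
\end{equation}
\end{proposition}

For $m=0$ this is Bonami's two-point inequality \cite{Bon70}. For general $m$ it is a hypercontractive estimate for a biased bit, where the best constant is known \cite{Ole03} (see also \cite{Wol07}). We do not need the best constant. The following variant of the usual proof of uniform convexity of $L^p$ (see \cite{BCL94,RX16}) is enough.

\begin{lemma}\label{lem:taylor}
If $\sigma>0$, $1\le p\le2$, and $|b|\le1\le|c|$, then
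\[
\|c-V\|_p^2\ge (c-m)^2-(m-b)^2+(p-1)\,\sigma^{2/p}(1-b^2).
\]
\end{lemma}

\begin{proof}
By continuity, and by changing the signs of $V,b,c$ if necessary, we may assume $c>1$. For $t\in[0,1]$ set
\[
F_t=c-b-t(V-b),\qquad S(t)=\E F_t^p,\qquad \varphi(t)=S(t)^{2/p}.
\]
Then $F_t\ge c-1>0$, $\varphi(1)=\|c-V\|_p^2$, and
\[
\varphi(0)+\varphi'(0)=(c-b)^2-2(c-b)(m-b)=(c-m)^2-(m-b)^2.
\]
Since $x\mapsto x^{2/p}$ is convex,
\[
\varphi''\ge\tfrac2p\,S^{2/p-1}S''=2(p-1)\,S^{2/p-1}\,\E\big[F_t^{p-2}(V-b)^2\big].
\]
For any function $\psi\ge0$ on $\{-1,1\}$, the AM--GM inequality gives
\[
\E\psi(V)=\tfrac{1+m}2\,\psi(1)+\tfrac{1-m}2\,\psi(-1)\ge\sigma\sqrt{\psi(1)\psi(-1)}.
\]
Thus, if $\gamma$ is the geometric mean of the values of $F_t$ at $V=1$ and $V=-1$, then
\[
S(t)\ge\sigma\gamma^p,\qquad \E\big[F_t^{p-2}(V-b)^2\big]\ge\sigma\gamma^{p-2}(1-b^2).
\]
The powers of $\gamma$ cancel, leaving $\varphi''\ge2(p-1)\sigma^{2/p}(1-b^2)$ on $[0,1]$. Taylor's formula now gives the claim.
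\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:twopoint}]
Note that $\sigma\ge\kappa>0$. By Bernoulli's inequality and $2r\le p$,
\[
r\sigma^{2/p}\ge r-\tfrac{2r}{p}(1-\sigma)\ge r-(1-\sigma)=\kappa,
\]
so $(p-1)\sigma^{2/p}\ge r\kappa$. Lemma \ref{lem:taylor} with $b=m/(1+r\kappa)$ therefore yields
\begin{align*}
\|c-V\|_p^2-(c-m)^2&\ge r\kappa(1-b^2)-(m-b)^2\\
&=r\kappa\Big(1-\frac{m^2}{1+r\kappa}\Big)
=\kappa\cdot\frac{r(r\kappa+\sigma^2)}{1+r\kappa}.
\end{align*}
The last fraction is at least $\kappa$. Indeed, using $\sigma-\kappa=1-r$,
\begin{align*}
r(r\kappa+\sigma^2)-\kappa(1+r\kappa)&=r(\sigma^2-\kappa^2)-\kappa(1-r^2)\\
&=(1-r)(r\sigma-\kappa)=(1-r)^2(1-\sigma)\ge0.\qedhere
\end{align*}
\end{proof}

\section{Reduction to the two-point inequality}\label{sec:reduction}

Borell's inequality \cite{Bor82} (see also \cite[\S3]{MORSS06}) states that for every function $G:\{-1,1\}^n\to[0,\infty)$,
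\begin{equation}\label{eq:borell}
\big\|\E[G(X)\mid Y]\big\|_q\ge\|G(X)\|_a
\end{equation}
whenever $0<q\le a\le1$ and $\rho^2(1-q)\le1-a$. The sign of $\rho$ plays no role, since $Y$ may be replaced by $-Y$. We use only the case $q=\frac12$, $a=1-\frac12\rho^2$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $V=f(X)$ and $r=h(\rho)$, and define $m,\sigma,p,\kappa$ as in \S\ref{sec:twopoint}, so that $p=2-\rho^2$. Put
\[
U=g(Y),\qquad M=\E[V\mid U],\qquad H=\E h(M),\qquad Z=M+ih(M).
\]
Then \eqref{eq:weak} reads $H\ge\kappa$. As $H\ge0$, we may assume $\kappa>0$.

For real $c$ we have $|c-Z|^2=c^2-2cM+1=\E[(c-V)^2\mid U]$. Since $U$ is a function of $Y$, Jensen's inequality and \eqref{eq:borell} with $G=(c-f)^2$, $q=\frac12$, $a=\frac p2$ give
\[
\E|c-Z|=\E\sqrt{\E[(c-V)^2\mid U]}\ge\E\sqrt{\E[(c-V)^2\mid Y]}\ge\|c-V\|_p.
\]
Hence, by Proposition \ref{prop:twopoint},
\begin{equation}\label{eq:distance}
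(\E|c-Z|)^2\ge(c-m)^2+\kappa^2\qquad\text{for all real $c$ with }|c|\ge1.
\end{equation}

Suppose first that $h(M)$ is not constant. Then $Z$ takes exactly two values $z_1,z_2$, which lie at different heights on the closed upper unit semicircle. Let $c$ be the point where the line through $z_1$ and $z_2$ meets the real axis. The part of this line inside the open unit disc is the open segment between $z_1$ and $z_2$, and that segment lies strictly above the real axis. Consequently $|c|\ge1$, and $z_1,z_2$ lie on one closed ray issuing from $c$. The triangle inequality is therefore an equality:
\[
(\E|c-Z|)^2=|c-\E Z|^2=(c-m)^2+H^2.
\]
Comparing with \eqref{eq:distance} gives $H\ge\kappa$.

If $h(M)$ is constant, and so equal to $H$, we send $c$ to infinity instead. For $c>1$,
\[
\E|c-Z|=\E\sqrt{(c-M)^2+H^2}\le c-m+\frac{H^2}{2(c-1)}.
\]
Squaring and using \eqref{eq:distance}, we find
\[
\kappa^2\le\frac{c-m}{c-1}\,H^2+\frac{H^4}{4(c-1)^2},
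\]
and $H\ge\kappa$ follows as $c\to\infty$.
\end{proof}

\begin{remark}\label{rem:borell}
For the reader's convenience we recall the standard proof of \eqref{eq:borell} (see \cite{MORSS06}) when $q=\frac12$, $a=1-\frac12\rho^2$, and $0\le\rho\le1$. For $n=1$ it suffices, by homogeneity and continuity, to take $G(x)=1+vx$ with $|v|<1$. The binomial series and Bernoulli's inequality with exponent $2a\ge1$ give
\begin{align*}
\E(1+vX)^a&=1-a\sum_{k\ge1}\frac{v^{2k}}{(2k)!}\prod_{j=1}^{2k-1}(j-a),\\
\big(\E\sqrt{1+\rho vY}\big)^{2a}&\ge1-a\sum_{k\ge1}\frac{v^{2k}}{(2k)!}\,\rho^{2k}\prod_{j=1}^{2k-1}\big(j-\tfrac12\big).
\end{align*}
The first sum dominates the second term by term, because $1-a=\frac12\rho^2$ and $(j-a)-\rho(j-\frac12)=(1-\rho)(j-1-\frac\rho2)\ge0$ for $j\ge2$. This settles $n=1$. For general $n$, apply this to one coordinate at a time, interchanging the $L^{1/2}$ and $L^a$ means by Minkowski's inequality with exponent $2a$.
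\end{remark}

\begin{remark}\label{rem:general}
Let $U,V$ be any two random variables with values in $\{-1,1\}$, and let $s_{1/2}(U,V)$ be the least $s\in[0,1]$ such that $\|\E[\psi(V)\mid U]\|_{1/2}\ge\|\psi(V)\|_{1-s/2}$ for all $\psi\ge0$. With this number in place of $\rho^2$, the proof of Theorem \ref{thm:main} shows that
\[
h(\E V)-\E h(\E[V\mid U])\le1-\sqrt{1-s_{1/2}(U,V)}.
\]
The intermediate statement in \cite{DFR26}, conjectured in \cite{ABCNJ17}, is the corresponding bound at exponent $0$. Our argument bypasses that statement and the three-variable inequality behind it, and does not reprove them.
\end{remark}

\end{document}
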